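\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{corol}{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{defn}{\bf Definition}

\renewcommand\theenumi{\alph{enumi}}
\renewcommand\labelenumi{(\theenumi)}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\CP{\mathbb{CP}}
\newcommand\cC{\mathcal C}
\newcommand\Cfin{\mathcal C^{\mathrm{fin}}}
\newcommand\cO{\mathcal O}
\newcommand\eps{\varepsilon}
\newcommand\bz{\mathbf z}

\title[Topological complexity of Brouwer's theorem]{Topological complexity of Brouwer's fixed~point~theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $d\ge2$ and every $0<\eps<1$, there are $d+1$ continuous functions on the space of all self-maps of the unit $d$-ball such that one of them always returns an $\eps$-fixed point. At least $\lceil d/2\rceil+1$ functions are necessary. Thus the topological complexity of Brouwer's theorem, in Smale's sense, is bounded independently of the precision and is linear in the dimension.

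In the plane the number of functions is exactly three, and three suffice even for getting near a true fixed point, if there are finitely many. This answers Vassiliev's covering number question for the real systems $x^N+a=y^N+b=0$ of odd degree $N\ge11$. In dimensions three and higher, the number of functions needed to get near a true fixed point is unbounded as $\eps\to0$.
\end{abstract}

\maketitle

\section*{Introduction}

The covering number of a family of equations is the least number of open sets covering the parameter space, on each of which an approximate solution can be chosen continuously. Its prototype is Schwarz's genus of a fibration \cite{Schwarz}. Smale observed that it bounds from below the number of leaves of any algorithm solving the equations, and called the least number of branchings the \emph{topological complexity} of the problem \cite{Smale}. For the roots of a complex polynomial, strong lower bounds are due to Vassiliev \cite{V88}, and the genus of the relevant covering has just been computed by Baris and by Callegaro and Salvetti \cite{Baris,CS}.

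Real equations are less well understood, since their solutions appear and disappear. For one root of a real polynomial of even degree $N$ the complexity is $N/2$, and in degrees $3$ and $5$ it is $1$ \cite{V96}. Continuous functions of one variable, accessed through their values, are treated in \cite{Hertling,NW}. In his problem list, Vassiliev asks for the covering number of a system of two real quadratic equations, and adds:
\begin{quote}
\small These problems have obvious generalizations to polynomial systems of higher degrees and different numbers of variables \cite[Section~2]{V15}.
\end{quote}

This paper treats the case in which a solution exists because the topological degree is one. It includes the systems $x_i^N+a_i(x_1,\dots,x_d)=0$ with $N$ odd and $\deg a_i<N$. Its universal example is the equation $f(x)=x$, where $f$ ranges over all continuous self-maps of the $d$-ball.

There are two standard meanings of an approximate fixed point \cite{Yannakakis}. One may ask that $|f(x)-x|<\eps$; let $g(d,\eps)$ be the resulting covering number. Or one may ask that $x$ be within $\eps$ of a true fixed point; for maps with finitely many fixed points this gives a number $g^*(d,\eps)$. An $\eps$-net bounds both by a multiple of $\eps^{-d}$, and I know of no better earlier bound. The results are as follows.
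\begin{list}{$\triangleright$}{}
\item $\lceil d/2\rceil+1\le g(d,\eps)\le d+1$ for all $d\ge2$ and $0<\eps<1$.
\item An algorithm with $d$ branchings finds an $\eps$-fixed point of a polynomial self-map of any given degree. In large degrees, $\lceil d/2\rceil$ branchings are necessary.
\item $g(2,\eps)=3$, and $g^*(2,\eps)=3$ for small $\eps$.
\item In Vassiliev's sense, which uses the distance to a solution, the systems $x^N+a=y^N+b=0$ have covering number at most $3$ for all odd $N$, and exactly $3$ for odd $N\ge11$.
\item For $d\ge3$, the number $g^*(d,\eps)$ tends to infinity as $\eps\to0$.
\end{list}
By comparison, the number of \emph{evaluations} of $f$ needed to find an $\eps$-fixed point is exponential in $d$ and unbounded in $\eps$ \cite{HPV}.

Two questions remain open. For $d\ge3$ I determine $g(d,\eps)$ only up to a factor of two. Also, the maps showing that $g^*$ is unbounded are semialgebraic, and I do not know whether polynomial systems behave in the same way. Vassiliev's particular quadratic system has topological degree two and is not considered here.

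The upper bound combines the map underlying Dold's fixed point transfer \cite{Dold} with the device, due to Conner and Floyd \cite{CF}, of iterating a homologically trivial self-map. Transfers of degree one also produce sections in \cite[Proposition~5.1]{CS}, over bases whose dimension is at most about twice the connectivity of the fiber. Here the base is infinite-dimensional, and what matters is that the transfer needs only $d$ suspension coordinates.

The lower bound holds even for continuous random selections, of the kind studied for equilibria by Mas-Colell and Nachbar \cite{MN}. It uses a product of spheres indexed by a binary tree, as in Gromov's Borsuk--Ulam theorem \cite{Gromov,Memarian}, but with an abelian group in place of the full group of the tree. The product is compared with a join, as is done in mass partition problems \cite{BZ}. The unboundedness of $g^*$ comes from a compactum constructed by Dydak and Walsh \cite{DW}.

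\subsection*{Standing assumptions}
Throughout, $d\ge2$ and $0<\eps<1$. The closed Euclidean unit ball in $\R^d$ is $D$, and $\varrho\colon\R^d\to D$ is the nearest point retraction. All maps are continuous.

\subsection*{Outline of the paper}
Section~\ref{sec-small} explains the two main constructions informally, and Section~\ref{sec-back} collects definitions. The upper bound is proved in Section~\ref{sec-upper}. Section~\ref{sec-lower} contains the lower bound and the application to algorithms. The plane is the subject of Section~\ref{sec-plane}, and the last section shows that its special behavior stops in dimension three.

\section{Small numbers of fixed points}
\label{sec-small}

Nothing in this section is used in the proofs.

Suppose that $f$ has three fixed points $a,b,c$, of indices $1,1,-1$. As $f$ varies, $a$ and $b$ may trade places, and either may cancel against $c$. None of the three can be chosen continuously, but the formal combination $a+b-c$ can.

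A cover by $d+1$ open sets results from a continuous choice of a weighted list of at most $d+1$ approximate fixed points. Such lists form a complex built from $d$-simplices. Replacing every $d$-simplex by the cone from $a$ over its boundary is a null-homotopic self-map of this complex, and applying it would remove every obstruction to a continuous choice. Since $a$ is not available, one uses the cone from $a$, plus the cone from $b$, minus the cone from $c$. To add three cones, one needs three disjoint places in the simplex at which to insert them. The simplex is a $d$-ball, and $a,b,c$ are themselves three places in a $d$-ball.

For the lower bound, start with a map with one fixed point, and mark that point. Deform the map until the marked point has a twin, with the two at positions $\pm v$, in such a way that $v$ and $-v$ give the same map. At the start, a random selection picks the marked point with probability $1$. At the end, for one of $v$ and $-v$, it does so with probability at most $1/2$.

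Now compose $g$ such deformations, each with its own time and its own mark. One expects the vector of the $g$ probabilities to sweep out an open subset of $\R^g$, which is impossible for a selection with only $g$ atoms. The difficulty is that the symmetry $v\mapsto-v$ is absent while any one deformation is under way. So the twins are split again, through $g$ levels, and each level has its own symmetry. On the boundary of the cube of times, some level is always at rest.

\section{Lists, pinned maps and ordered sums}
\label{sec-back}

Let $\cC$ be the space of maps $D\to D$ with the uniform metric, and let $\Cfin$ be the subspace of maps with finitely many fixed points. A point $x\in D$ is \emph{$\eps$-fixed} if $|f(x)-x|<\eps$.

\begin{defn}
A \emph{list of length $g$} on a metric space $B$ is a $g$-tuple of maps $B\to D$. The number $g(d,\eps)$ is the least length of a list on $\cC$ whose value at every $f$ contains an $\eps$-fixed point of $f$. The number $g^*(d,\eps)$ is the least length of a list on $\Cfin$ whose value at every $f$ contains a point at distance less than $\eps$ from a fixed point.
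\end{defn}

A cover by $g$ open sets with continuous approximate solutions gives a list: multiply the solutions by cutoff functions equal to $1$ on a closed shrinking of the cover. Conversely, the set where one member of a list is $\eps$-fixed is open. A partition of unity then turns a list of length $g(d,\eps)$ into a \emph{random selection} with at most $g(d,\eps)$ atoms. This term means a weakly continuous map assigning to each $f$ a probability measure carried by finitely many of its $\eps$-fixed points.

Call a map $G\colon D\to D$ \emph{pinned} if it is the identity on $\partial D$. Its \emph{core} is the set $\{|G|<1\}$.

\begin{lem}
\label{pinned}
\begin{enumerate}
\item If $G$ is pinned, then
$$G^\flat(x)=x-\eps\,G\bigl(\varrho(x/(1-\eps))\bigr)$$
belongs to $\cC$. Its $\eps$-fixed points are the points $(1-\eps)x$ with $x$ in the core of $G$.
\item Let $u\colon D\to D$ satisfy $|u(x)|=1$ and $u(x)\ne-x/|x|$ for $|x|\ge1/2$. Then there is a pinned map with core $\{|u|<1\}$, depending continuously on $u$.
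\end{enumerate}
\end{lem}

\begin{proof}
(a) For $|x|\ge1-\eps$ we have $G^\flat(x)=x-\eps x/|x|\in D$. The rest is immediate.

(b) For $|x|\ge1/2$, move $u(x)$ toward $x/|x|$ by the fraction $2|x|-1$ of the shorter great circle arc.
\end{proof}

For a nonempty compact set $Z\subset\R^d$, let $S_k(Z)$ be the space of formal \emph{ordered sums}
$$t_0z_0+\dots+t_jz_j,\qquad j\le k,\quad z_i\in Z,\quad (t_0,\dots,t_j)\in\Delta^j.$$
Terms of weight zero may be deleted, and there are no other identifications. Thus $S_k(Z)$ is the compact Hausdorff space obtained by attaching $Z^{k+1}\times\Delta^k$ to $S_{k-1}(Z)$ along $Z^{k+1}\times\partial\Delta^k$.

\begin{lem}
\label{sums}
\begin{enumerate}
\item If $Z$ is a polyhedron, then $S_d(Z)$ is a simply connected finite CW complex.
\item $S_d(Z)$ is covered by $d+1$ open sets, on each of which a point of $Z$ occurring in the sum with positive weight can be chosen continuously.
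\end{enumerate}
\end{lem}

\begin{proof}
(a) Use the product cells. Those outside $S_{d-1}(Z)$ have dimension at least $d\ge2$, so the inclusion $S_{d-1}(Z)\to S_d(Z)$ is onto on $\pi_0$ and $\pi_1$. It is also null-homotopic, by $y\mapsto ay+(1-a)w$ for any $w\in Z$.

(b) Arrange the weights as $t_{(0)}\ge\dots\ge t_{(d)}\ge t_{(d+1)}=0$, padding with zeros. The open sets $\{t_{(k)}>t_{(k+1)}\}$, for $0\le k\le d$, cover $S_d(Z)$. On the $k$-th set, choose the leftmost of the $k+1$ heaviest terms.
\end{proof}

\section{Construction of the lists}
\label{sec-upper}

\begin{thm}
\label{upper}
$g(d,\eps)\le d+1$.
\end{thm}

Fix a homeomorphism $D\cong\Delta^d$. For $t\in D$ and $\bz\in Z^{d+1}$, write $t\cdot\bz\in S_d(Z)$ for the sum with weights $t$ and points $\bz$. Let $J(Z)$ be the quotient of $D\times Z$ in which the second coordinate is forgotten over $\partial D$. It contains $\partial D$. Define
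$$\nu\colon Z^{d+1}\times J(Z)\to S_d(Z),\qquad \nu\bigl(\bz,(at,w)\bigr)=a\,(t\cdot\bz)+(1-a)w,$$
where $t\in\partial D$ and $0\le a\le1$. This sum has at most $d+1$ terms, because one weight of $t$ vanishes.

Every map $\theta\colon D\to J(Z)$ that is the identity on $\partial D$ now defines a self-map
$$\Phi_\theta\colon S_d(Z)\to S_d(Z),\qquad \Phi_\theta(t\cdot\bz)=\nu(\bz,\theta(t)),$$
which is the identity on $S_{d-1}(Z)$.

\begin{lem}
\label{nil}
If $Z$ is a nonempty compact polyhedron, then some iterate of $\Phi_\theta$ is null-homotopic.
\end{lem}

\begin{proof}
Put $X=S_d(Z)$ and $Y=S_{d-1}(Z)$. For $w\in Z$ let $\theta_w(t)=(t,w)$. The map $\Phi_{\theta_w}$ factors through the cone over $Y$, so it vanishes on reduced integral homology. We deduce the same for $\Phi_\theta$.

Let $[D]$ be a singular chain representing the fundamental class of $(D,\partial D)$. The group $H_d(J(Z),\partial D)\cong H_0(Z)$ is generated by the classes of the chains $\theta_w[D]$. So $\theta[D]$ is homologous, relative to $\partial D$, to a combination $\sum c_j\theta_{w_j}[D]$. Taking boundaries gives $\sum c_j=1$. The difference is therefore an absolute cycle, and since $H_d(\partial D)=0$,
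$$\theta[D]-\sum c_j\theta_{w_j}[D]=\partial b$$
for some chain $b$ in $J(Z)$.

We have $H_*(X,Y)\cong H_{*-d}(Z^{d+1})$. Hence every class of $\widetilde H_*(X)$ is represented by a cycle $\xi=y+\alpha(c\times[D])$, where $y$ is a chain in $Y$, the chain $c$ is a cycle in $Z^{d+1}$, and $\alpha(\bz,t)=t\cdot\bz$. Then $\Phi_\theta\xi=y+\nu(c\times\theta[D])$, and so
$$\Phi_\theta\xi-\sum c_j\Phi_{\theta_{w_j}}\xi=\pm\partial\nu(c\times b).$$
Thus $\Phi_\theta$ vanishes on $\widetilde H_*(X)$.

The mapping telescope of $\Phi_\theta$ is consequently acyclic. It is simply connected by Lemma~\ref{sums}(a), hence contractible. As $X$ is compact, its inclusion is null-homotopic in a finite part of the telescope, which is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
Put $\delta=\eps/5$. For $f\in\cC$ and $x\in\R^d$ let $F_f(x)=x-f(\varrho(x))$. If $|x|\ge2$, then $|F_f(x)|\ge1$ and $\langle F_f(x),x\rangle>0$. Lemma~\ref{pinned}(b) therefore turns
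$$t\mapsto F_f(4t)/\max(|F_f(4t)|,\delta)$$
into a pinned map $G_f$ with core $\{t:|F_f(4t)|<\delta\}$. Let $\Phi_f$ be the self-map of $S_d(4D)$ defined by $\theta(t)=(G_f(t),4t)\in J(4D)$. It is jointly continuous in $f$ and its argument. If a compact polyhedron $Z\subset4D$ contains $\{|F_f|\le\delta\}$, then $\theta$ takes values in $J(Z)$. In that case $\Phi_f$ preserves $S_d(Z)$, and Lemma~\ref{nil} applies to the restriction.

\emph{Passing to a nerve.} Cover the separable space $\cC$ by countably many open balls of radius $\delta$. Let $K$ be the nerve, with vertices identified with the centers of the balls. A locally finite partition of unity gives a map $\lambda\colon\cC\to K$. For each vertex $v$, choose a compact polyhedron $Z_v$ with
$$\{|F_v|\le3\delta\}\subset Z_v\subset\{|F_v|<4\delta\}.$$
It is nonempty by Brouwer's theorem. For a simplex $\sigma$ put $X_\sigma=S_d(\bigcup_{v\in\sigma}Z_v)$.

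A point $y\in K$ with barycentric coordinates $y_v$ defines $f_y=\sum y_vv\in\cC$. Write $\Phi_y$ for $\Phi_{f_y}$. If $y\in\sigma$, then $f_y$ is within $2\delta$ of every vertex of $\sigma$. So $\Phi_y$ preserves $X_\sigma$, and some iterate of it is null-homotopic there.

Call a map $s$ from a subcomplex of $K$ to $S_d(4D)$ \emph{carried} if $s(\sigma)\subset X_\sigma$ for every simplex $\sigma$. Homotopies between carried maps are understood to consist of carried maps. The operator $(Ts)(y)=\Phi_y(s(y))$ acts on carried maps and on their homotopies.

\emph{Finite subcomplexes.} We claim that every finite subcomplex $L$ admits a carried map, and that for some $n$ all the maps $T^ns$, with $s$ carried on $L$, are homotopic.

Argue by induction, writing $L=L'\cup\sigma$ with $\sigma$ a maximal simplex. Choose $y_0\in\sigma$, and choose $k$ so that $\Phi_{y_0}^k$ is null-homotopic on $X_\sigma$. Let $s$ be carried on $L'$. Moving the subscript of $\Phi_y$ linearly to $y_0$ deforms $T^ks|_{\partial\sigma}$ into $\Phi_{y_0}^k\circ s|_{\partial\sigma}$ inside $X_\sigma$. Hence $T^ks$ extends over $\sigma$.

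Next let $s,s'$ be carried on $L$, and let $n'$ be the exponent for $L'$. The maps $T^{n'}s$ and $T^{n'}s'$, together with a homotopy between their restrictions to $L'$, give a map $\partial(\sigma\times[0,1])\to X_\sigma$. By the same argument it extends over $\sigma\times[0,1]$ after $T^k$ is applied. So $n=n'+k$ works.

\emph{The whole nerve.} For large $n$, the homotopy class of $T^ns$ on $L$ depends neither on $s$ nor on $n$. Call it canonical. Canonical classes restrict to canonical classes. Exhaust $K$ by finite subcomplexes, adding one simplex at a time. By the homotopy extension property of $(\sigma,\partial\sigma)$, a representative of the canonical class at one stage extends to a representative at the next. This yields a carried map $s$ on $K$.

If $\lambda(f)$ is interior to $\sigma$, then $f$ is within $\delta$ of every vertex of $\sigma$. So every point $x$ occurring in the sum $s(\lambda(f))$ satisfies
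$$|\varrho(x)-f(\varrho(x))|\le|F_f(x)|<5\delta=\eps.$$
Pull back the cover and the choices of Lemma~\ref{sums}(b) by $s\circ\lambda$, and apply $\varrho$.
\end{proof}

\begin{corol}
\label{cores}
Let $G_b$ be a continuous family of pinned maps over a metric space $B$. Then $B$ is covered by $d+1$ open sets, on each of which a point of the core of $G_b$ can be chosen continuously.
\end{corol}

\begin{proof}
Apply the theorem to $G_b^\flat$.
\end{proof}

Call a continuous family of maps $F_b\colon\R^d\to\R^d$ \emph{outward} if there is a continuous function $L(b)>0$ such that $\langle F_b(x),x\rangle>0$ for $|x|\ge L(b)$. For odd $N$, the systems $x_i^N+a_i(x)$ with $\deg a_i<N$ form an outward family over their whole coefficient space.

\begin{corol}
The base of an outward family is covered by $d+1$ open sets, on each of which a point with $|F_b(x)|<\eps$ can be chosen continuously.
\end{corol}

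\begin{proof}
Apply Lemma~\ref{pinned}(b) and Corollary~\ref{cores} to $F_b/\max(|F_b|,\eps)$ on the ball of radius $2L(b)$.
\end{proof}

\section{Trees of bubbles and the lower bound}
\label{sec-lower}

\begin{thm}
\label{lower}
There is a compact subset of $\cC$ admitting no random selection with at most $\lceil d/2\rceil$ atoms. In particular, $g(d,\eps)\ge\lceil d/2\rceil+1$.
\end{thm}

In this section $g=\lceil d/2\rceil$, so that $2g-1\le d$. Cohomology has coefficients in $\Z/2$.

Let $P_j=(\Z/2)^j$, regarded also as the $j$-th level of a binary tree. Write $p|_j$ for the first $j$ coordinates of $p$. Let $M_r$ be the manifold of families $m=(v_a)$ of unit vectors in $\R^d$, indexed by $a\in P_0\sqcup\dots\sqcup P_{r-1}$. The group $P_r$ acts on it by
$$(pm)_a=(-1)^{p_{j+1}}\,v_{a+p|_j},\qquad a\in P_j.$$
The action is free: if $p_{j+1}$ is the first nonzero coordinate of $p$, then $p$ negates all the vectors of level $j$. Let $V_r$ be the real regular representation of $P_r$ modulo the constants, and let $e_r$ be its mod $2$ Euler class.

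\begin{lem}
\label{euler}
If $k+r\le d$, then $e_r^k\ne0$ in $H^*_{P_r}(M_r)$.
\end{lem}

\begin{proof}
For $r=0$ we have $e_0=1$. Let $k+r+1\le d$. By induction, $e_r^{k+1}\ne0$ on $M_r$.

Let $W$ be $\R[P_r]$ with the last generator of $P_{r+1}$ acting by $-1$, and let $w$ be its Euler class. Then $V_{r+1}=V_r\oplus W$, so $e_{r+1}=e_rw$. We have $H^*_{P_{r+1}}(M_r)=H^*_{P_r}(M_r)[t]$, where $t$ is the last coordinate character. Here $w=\prod_\chi(t+\chi)$, the product being over the characters of $P_r$, so $w$ is monic in $t$.

Let $N$ be the product of $M_r$ with the sphere of radius $2^{r/2}$ in $W^{\oplus d}=(\R^d)^{P_r}$. The Gysin sequence gives
$$H^*_{P_{r+1}}(N)=H^*_{P_r}(M_r)[t]/(w^d).$$
Since $k<d$, the class $e_r^{k+1}w^k=e_re_{r+1}^k$ is nonzero on $N$.

The submanifold $M_{r+1}\subset N$ is the zero set of the equivariant map $N\to V_r$ given by $(|v_a|^2)_{a\in P_r}$. So $e_r$ vanishes on its complement. If $e_{r+1}^k$ vanished on $M_{r+1}$, it would vanish on an invariant tubular neighborhood, and the product $e_re_{r+1}^k$ would vanish on $N$.
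\end{proof}

\begin{lem}
\label{coincide}
For every null-homotopic map $\beta\colon S^{g-1}\times M_g\to S^{g-1}$ there is a point $(y,m)$ such that $\beta(y,pm)=-y$ for all $p\in P_g$.
\end{lem}

\begin{proof}
This is clear for $g=1$. Let $k=g-1>0$, and drop the subscript $g$. Over $S^k\times M/P$ consider the bundle with fiber $(S^k)^P$ associated with the covering by $S^k\times M$. It has two sections, given by $(\beta(y,pm))_{p}$ and $(-y)_{p}$. Pull back by the first section the Poincar\'e dual of the image of the second. The resulting class vanishes if the sections are disjoint, and it depends only on the homotopy class of $\beta$.

Compute it for a constant map $\beta=v$. The sections then meet over $\{-v\}\times M/P$. In a chart around $v$, their difference is a section of the vector bundle associated with $\R[P]^{\oplus k}=\R^k\oplus V^{\oplus k}$. Its first component is a local coordinate on $S^k$ centered at $-v$, and its second component is zero. The class is therefore the generator of $H^k(S^k)$ times $e^k$. This is nonzero by Lemma~\ref{euler}, because $k+g=2g-1\le d$.
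\end{proof}

\subsection*{The family of maps}
For a finite set $I$, let $D[I]$ be the union of copies $D_a$ of $D$, for $a\in I$, and of one more copy $D_\circ$, all glued along $\partial D$. The copies are called \emph{pages}. Let $\cO(I)$ be the space of maps $D\to D[I]$ that are the identity on $\partial D$. Let $\iota\in\cO(P_0)$ be the identity map onto the page $D_0$.

Given $\theta\in\cO(I)$ and elements $\kappa_a\in\cO(I')$ for $a\in I$, define $\theta\langle\kappa_a\rangle\in\cO(I\times I')$ as follows. First apply $\theta$. Then apply the identity on $D_\circ$, and on each $D_a$ apply $\kappa_a$, renaming its page $a'$ as $(a,a')$ and keeping the name of its page $\circ$.

Fix a map $\omega$ from $D$ to the sphere $D[P_0]=D_0\cup D_\circ$ that sends $\partial D$ to the center of $D_\circ$ and has degree one over $D_0$. For a unit vector $v$, define $\kappa_v\in\cO(\Z/2)$ by three rules:
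\begin{list}{$\diamond$}{}
\item for $|x|\ge1/2$, its value is $(2|x|-1)x/|x|\in D_\circ$;
\item for $e=0,1$, on the ball of radius $1/4$ centered at $(-1)^ev/4$ its value is $\omega(4x-(-1)^ev)$, with the page $0$ renamed $e$;
\item elsewhere, its value is the center of $D_\circ$.
\end{list}
The two small balls are the \emph{bubbles}. Replacing $v$ by $-v$ exchanges the pages $0$ and $1$ and changes nothing else.

Let $\kappa_{v,1}\in\cO(P_0)$ be obtained from $\kappa_v$ by folding page $1$ onto $D_\circ$. The family $v\mapsto\kappa_{v,1}$ is homotopic to the constant family $\iota$. Indeed, collapsing $D_\circ$ induces a homotopy equivalence from $\cO(P_0)$ to $\Omega^dS^d$. It turns $\kappa_{v,1}$ into a map of degree one supported in a single bubble, and this bubble can be translated to the origin. Choose a homotopy $\kappa_{v,t}$, $0\le t\le1$, with $\kappa_{v,0}=\iota$.

For $m=(v_a)\in M_g$ and $0\le s\le g$, define $\theta_{s,m}\in\cO(P_{\lfloor s\rfloor})$ by $\theta_{0,m}=\iota$ and
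$$\theta_{j+1,m}=\theta_{j,m}\langle\kappa_{v_a}\rangle,\qquad
\theta_{j+t,m}=\theta_{j,m}\langle\kappa_{v_a,t}\rangle\quad(0<t<1),$$
where $j$ is an integer and $a$ runs over $P_j$.

Folding all the pages onto $D$ turns $\theta_{s,m}$ into a pinned map $G_{s,m}$. On its core define the \emph{mark} $h_{s,m}(x)$ to be $1$ if $\theta_{s,m}(x)$ lies in the page indexed by $0\in P_{\lfloor s\rfloor}$, and $0$ otherwise. Folding all the other pages onto $D_\circ$ gives a family in $\cO(P_0)$ that is continuous in $(s,m)$, including at integer $s$. Hence $G_{s,m}(x)$ is continuous, and $h_{s,m}(x)$ is locally constant, in $(s,m,x)$. Note that $h_{0,m}=1$.

Let $\tau_j$ be the $j$-th standard generator of $P_g$.

\begin{lem}
\label{symmetry}
If $s\notin(j-1,j)$, then $G_{s,\tau_jm}=G_{s,m}$. If $s\ge j$, then also $h_{s,\tau_jm}+h_{s,m}\le1$.
\end{lem}

\begin{proof}
For an integer $i$, induction on $i$ shows that $\theta_{i,pm}$ is $\theta_{i,m}$ with the page indices translated by $p|_i$. The inductive step uses the formula for $pm$ and the relation between $\kappa_v$ and $\kappa_{-v}$. The same holds for $\theta_{i+t,pm}$ with $0<t<1$, provided that $p_{i+1}=0$. Take $p=\tau_j$. Folding forgets the translation, which proves the first claim. For $s\ge j$ the translation is nonzero, so the two marks refer to different pages.
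\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
For $y$ in the cube $Q=[0,g]^g$ and $m\in M_g$, consider the pinned map
$$G_{y,m}=G_{y_g,m}\circ\dots\circ G_{y_1,m}.$$
Let $x$ be in its core. Since pinned maps fix $\partial D$, the image of $x$ under the first $i-1$ factors lies in the core of the $i$-th factor, and so has a mark. These $g$ marks form a vector $h(y,m,x)\in\{0,1\}^g$, which is locally constant in $(y,m,x)$.

Suppose that the compact set of maps $G_{y,m}^\flat$ has a random selection with at most $g$ atoms. By Lemma~\ref{pinned}(a), we may regard its values as measures on the cores. Let $b(y,m)\in[0,1]^g$ be the expectation of $h$. It is continuous, because $h$ is bounded and continuous on an open set carrying all the measures. It always lies in the convex hull of at most $g$ points of $\{0,1\}^g$. These finitely many hulls have volume zero, so some $c\in(1/2,1)^g$ is outside all of them. Put
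$$\beta=(c-b)/|c-b|\colon Q\times M_g\to S^{g-1}.$$
This map is constant for $y=0$, hence null-homotopic.

Identify $\partial Q$ with $S^{g-1}$ by sending $y$ to the unit vector $n(y)$ pointing to it from the center of $Q$. Lemma~\ref{coincide} gives $y\in\partial Q$ and $m$ such that $\beta(y,pm)=-n(y)$ for all $p$.

If some $y_i=0$, then $b_i(y,m)=1$. So $\beta_i(y,m)$ and $n_i(y)$ are both negative, a contradiction.

Otherwise some $y_i=g$, and $n_i(y)>0$. At most $g-1$ coordinates of $y$ are not integers, so one of the $g$ intervals $(j-1,j)$ contains no coordinate. By Lemma~\ref{symmetry}, replacing $m$ by $\tau_jm$ changes none of the factors of $G_{y,m}$, and hence does not change the selected measure. The same lemma gives
$$b_i(y,m)+b_i(y,\tau_jm)\le1.$$
One of these two numbers is less than $c_i$. At the corresponding point $\beta_i>0$, again a contradiction.
\end{proof}

An algorithm in Smale's sense is a finite tree of rational operations and sign tests. Let its input be the coefficients of a polynomial map $D\to D$ of degree at most $N$.

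\begin{corol}
For every $N$, some algorithm with at most $d$ branchings finds an $\eps$-fixed point. If $N$ is large in terms of $d$ and $\eps$, then every such algorithm has at least $\lceil d/2\rceil$ branchings.
\end{corol}

\begin{proof}
The translation is the usual one \cite{Smale,V88}. The set $B$ of inputs is compact. By Theorem~\ref{upper} and the Weierstrass theorem, there are polynomial maps $\phi_0,\dots,\phi_d\colon B\to D$, one of which always gives an $\eps$-fixed point. Test the first $d$ of them in turn, and return the last if all the tests fail.

Conversely, the output at a leaf is continuous on a neighborhood of the inputs reaching that leaf. After applying $\varrho$, it remains $\eps$-fixed on a smaller neighborhood. So an algorithm with $k$ branchings gives a list of length $k+1$ on $B$. Take the compact set of Theorem~\ref{lower} for some $\eps'\in(\eps,1)$. For large $N$, a partition of unity gives a map from this set to the convex set $B$ that moves each element by less than $\eps'-\eps$. Pulling back the list shows that $k\ge\lceil d/2\rceil$.
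\end{proof}

\section{Equations in the plane}
\label{sec-plane}

In this section $d=2$ and $\R^2=\mathbb C$. As in \cite[Problem~2B]{V15}, the \emph{covering number} of a family of systems is the least number of open sets covering its base, on each of which a point within $\eps$ of a true solution can be chosen continuously.

\begin{thm}
\label{plane}
\begin{enumerate}
\item $g(2,\eps)=3$.
\item $g^*(2,\eps)\le3$, with equality for small $\eps$.
\item For odd $N$, the family of all real systems
$$x^N+a(x,y)=0,\qquad y^N+b(x,y)=0,\qquad \deg a,\ \deg b<N,$$
has covering number at most $3$. It is exactly $3$ if $N\ge11$.
\end{enumerate}
\end{thm}

\begin{prop}
\label{strong}
An outward family of maps $F_b\colon\R^2\to\R^2$ over a metric space $B$, each with finitely many zeros, has covering number at most $3$.
\end{prop}

\begin{proof}
Let $E\subset B\times\R^2$ consist of the pairs $(b,x)$ such that every zero of $F_b$ at distance less than $\eps$ from $x$ has index zero. The set $E$ is closed, since a nonzero winding number on a small circle persists under perturbation.

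For $(b,x)\in E$, the argument of $F_b(x+w)$ has a continuous branch $A(w)$ on the disk $|w|<\eps$ with the zeros removed. There is a unique real $\alpha$ such that
$$\int_{|w|<\eps}\arctan\bigl(A(w)-\alpha\bigr)\,dw=0,$$
where $dw$ is area. The unit vector $u(b,x)=e^{i\alpha}$ does not depend on the branch.

The map $u$ is continuous on $E$. Indeed, let $(b_n,x_n)\to(b,x)$ in $E$, and choose the branches $A_n$ to converge to $A$ at one point of its domain. That domain is connected, so continuation along paths shows that $A_n\to A$ at each of its points. By dominated convergence the integrals converge for every $\alpha$. They are strictly decreasing in $\alpha$, so their zeros converge too.

Put $R=L(b)+2\eps$. If $|x|\ge R$, then $(b,x)\in E$, and a branch $A$ stays within $\pi/2+\pi/6$ of $\arg x$. Hence $u(b,x)\ne-x/|x|$. Extend $u$ to a map $B\times\R^2\to D$ by Tietze's theorem. Apply Lemma~\ref{pinned}(b) and Corollary~\ref{cores} to $x\mapsto u(b,2Rx)$. On each of three open sets we obtain a continuously chosen point $x$ with $|u(b,x)|<1$. Then $(b,x)\notin E$, so $F_b$ has a zero within $\eps$ of $x$.
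\end{proof}

The lower bounds all come from one family. Fix two disjoint open disks in $\frac1{100}D$. Consider the pairs $(P,Q)$ of monic polynomials of degrees $5$ and $4$ with simple roots, lying in the first and the second disk respectively. Let $B_0$ be a compact polyhedron onto which this space deformation retracts. Its fundamental group is the product $\Gamma=\mathrm{Br}_5\times\mathrm{Br}_4$ of braid groups.

\begin{lem}
\label{nine}
$B_0$ is not the union of two open sets on each of which a root of $PQ$ can be chosen continuously.
\end{lem}

\begin{proof}
Suppose that $U_1,U_2$ are such sets. In the universal cover, take a vertex for each component of the preimage of $U_1$ or of $U_2$, and an edge for each component of the preimage of $U_1\cap U_2$. This graph is a tree, and $\Gamma$ acts on it without inversions. The stabilizer of each vertex fixes one of the nine roots.

Let $\gamma=(\sigma_1\sigma_2\sigma_3\sigma_4,\ \sigma_1\sigma_2\sigma_3)\in\Gamma$. It fixes no root, hence no vertex, so it translates along an axis \cite[I.6.4]{Serre}. This is also the axis of the central element $\gamma^{20}$, and is therefore preserved by $\Gamma$. The automorphism group of a line is metabelian, so the second derived subgroup $\Gamma''$ fixes the axis pointwise. But $\Gamma''$ acts on the roots as the product of $A_5$ and the Klein four-group, and fixes none of them.
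\end{proof}

\begin{proof}[Proof of Theorem~\ref{plane}]
The upper bound in (a) is Theorem~\ref{upper}. For (b), apply Proposition~\ref{strong} to the maps $x-f(\varrho(x))$, and compose the chosen points with $\varrho$. The proposition also applies to the systems in (c), which have finitely many solutions because $x^N$ and $y^N$ have no common projective zero.

For the lower bounds put $F(z)=P(z)\overline{Q(z)}$, with $(P,Q)\in B_0$. For $|z|\ge1/2$ its argument differs from $\arg z$ by at most $9\arcsin(1/50)$, so $\langle F(z),z\rangle>0$. The nine roots are uniformly separated over $B_0$. Thus a continuously chosen point close enough to the roots determines a continuously chosen root. By Lemma~\ref{nine}, it suffices in each case to find a family over $B_0$ whose approximate solutions are that close to the roots.

For (a), apply both parts of Lemma~\ref{pinned} to $F/\max(|F|,\eta)$ with small $\eta>0$. For (b), use the maps $z-\eta F(z)$, which send $D$ to $D$ for small $\eta$. Their fixed points are the nine roots, so the set where a member of a list succeeds is open.

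For (c), use $(x^N,y^N)+\Lambda F$ with large $\Lambda$, noting that $F$ has degree $9<N$. There are no solutions outside $D$, and those in $D$ approach the roots uniformly as $\Lambda\to\infty$. This settles the case of small $\eps$. Rescaling the variables shows that the covering number in (c) does not depend on $\eps$.
\end{proof}

\section{True fixed points in higher dimensions}
\label{sec-high}

Proposition~\ref{strong} relies on the fact that the circle is an Eilenberg--MacLane space. For $d=3$ the corresponding space is $\CP^\infty$ rather than $S^2$, and the conclusion fails.

\begin{thm}
\label{high}
If $d\ge3$, then $g^*(d,\eps)\to\infty$ as $\eps\to0$.
\end{thm}

Two results from dimension theory are needed.
\begin{list}{$\diamond$}{}
\item (Dydak and Walsh \cite{DW}.) There is a compact metric space $X$ of infinite covering dimension and integral cohomological dimension two. Thus every map from a closed subset of $X$ to $\CP^\infty$ extends over $X$.
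\item (Alexandroff; see \cite{Engelking}.) A compact metric space of dimension at least $n$ has an \emph{essential} map $\pi$ to an $n$-ball. This means that the restriction of $\pi$ to the preimage of the boundary sphere does not extend to a map of the whole space to that sphere.
\end{list}

\begin{proof}[Proof of Theorem~\ref{high}]
It suffices to treat $d=3$. A self-map of the $3$-ball gives, by projection and inclusion, a self-map of the $d$-ball with the same fixed points, and lists can be projected back. Fix an integer $g$. We find $\eps$ such that $g^*(3,\eps)>g$.

Choose an essential map $\pi=(\pi_1,\dots,\pi_g)\colon X\to D\times\dots\times D$. Every map $\phi$ from $X$ to this product coincides with $\pi$ somewhere. Otherwise $(\pi-\phi)/|\pi-\phi|$ would be defined on all of $X$. On the preimage of the boundary it is homotopic to $\pi/|\pi|$, through the directions of $\pi-t\phi$. By Borsuk's homotopy extension theorem, this contradicts essentiality.

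The formula
$$H[z_0:z_1:\dots]=\bigl(2z_0\bar z_1,\ |z_0|^2-|z_1|^2\bigr)/|z|^2$$
defines a map $\CP^\infty\to\R^3$. It identifies $\CP^1$ with $\partial D$, and it vanishes only where $z_0=z_1=0$, in real codimension \emph{four}.

Let $A\subset X\times D$ be the union of $X\times\partial D$ and the graphs of the maps $\pi_i$. Each graph is a copy of $X$. So the projection $X\times\partial D\to\partial D=\CP^1$ extends, one graph at a time, to a map $A\to\CP^\infty$. By compactness its image lies in some $\CP^n$.

Embed $X$ in $D\times\dots\times D\times[0,1]^{\mathbb N}$ so that $\pi$ is the projection to the first $g$ factors. Embed $\CP^n$ in the space of Hermitian matrices as the rank one projectors. By the Stone--Weierstrass theorem, our map on $A$ is uniformly approximated by a polynomial $q$ in the first $m$ coordinates of $X$ and in $x\in\R^3$, for some $m\ge3g$. Let $Y\subset\R^m$ and $A'\subset\R^m\times\R^3$ be the projections of $X$ and $A$. The $\pi_i$ are now coordinate projections of $\R^m$.

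On the open set $O\supset A'$ where $q$ has a simple largest eigenvalue, its top eigenline defines a smooth semialgebraic map $u\colon O\to\CP^n$. After a small generic constant is added to $q$, the map $u$ is transverse to $\{z_0=z_1=0\}$. Then the zero set of $Hu$ has dimension at most $m-1$. Also $\langle Hu(b,x),x\rangle>0$ on $Y\times\partial D$, if the approximation is close enough.

Take a continuous semialgebraic function $\chi\colon\R^m\times\R^3\to[0,1]$ that has compact support in $O$ and equals $1$ near $A'$. For $c\in\R^3$ put
$$F=\chi\,Hu+(1-\chi)c.$$
Where $\chi<1$, the zero set of $F$ is the fiber over $c$ of a semialgebraic map. So for generic $c$ the whole zero set has dimension at most $m$, and so does its Zariski closure. By Noether normalization, for a generic linear map $\ell\colon\R^3\to\R^m$ the projection $(b,x)\mapsto b-\ell x$ has finite fibers on this set. Put $F_b(x)=F(b+\ell x,x)$. Each $F_b$ has finitely many zeros.

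Choose such an $\ell$, a compact neighborhood $B$ of $Y$, and $\eps>0$, all so small that the following hold for $b\in B$:
\begin{list}{$\diamond$}{}
\item $\langle F_b(x),x\rangle>0$ for $x\in\partial D$;
\item $\chi(b+\ell x,x)=1$ whenever $|x-\pi_i(b)|<2\eps$ for some $i$.
\end{list}
By the first property, for small $\eta>0$ the maps $f_b(x)=x-\eta F_b(x)$ form a continuous family in $\Cfin$. By the second, the parameters $b$ for which $f_b$ has a fixed point within $2\eps$ of some $\pi_i(b)$ lie in a linear image of the zero set of $Hu$. That image has dimension at most $m-1$, so it is nowhere dense.

Now let $\phi_1,\dots,\phi_g$ be any list on $\Cfin$. By the coincidence property, some $b\in Y$ satisfies $\phi_i(f_b)=\pi_i(b)$ for all $i$. Take $b'$ close to $b$ and outside the nowhere dense set. Then $|\phi_i(f_{b'})-\pi_i(b')|<\eps$ for all $i$, while $f_{b'}$ has no fixed point within $2\eps$ of any $\pi_i(b')$. So no member of the list is within $\eps$ of a fixed point of $f_{b'}$.
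\end{proof}

\begin{rem}
This is consistent with Theorem~\ref{upper}. In the family $f_b$, a point that is almost fixed is close to a true fixed point of some nearby map, but that fixed point may exist only over a nowhere dense set of parameters.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Baris} N. Baris, \emph{The Vassiliev--Karasev lower bound for the Schwarz genus of configuration spaces is sharp}, arXiv:2612.29248.

\bibitem{BZ} P. V. M. Blagojevi\'c and G. M. Ziegler, \emph{The ideal-valued index for a dihedral group action, and mass partition by two hyperplanes}, Topology Appl. \textbf{158} (2011), 1326--1351.

\bibitem{CS} F. G. Callegaro and M. Salvetti, \emph{The exact Schwarz genus and homological genus of the braid covering}, arXiv:2612.34510.

\bibitem{CF} P. E. Conner and E. E. Floyd, \emph{On the construction of periodic maps without fixed points}, Proc. Amer. Math. Soc. \textbf{10} (1959), 354--360.

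\bibitem{Dold} A. Dold, \emph{The fixed point transfer of fibre-preserving maps}, Math. Z. \textbf{148} (1976), 215--244.

\bibitem{DW} J. Dydak and J. J. Walsh, \emph{Infinite dimensional compacta having cohomological dimension two: an application of the Sullivan conjecture}, Topology \textbf{32} (1993), 93--104.

\bibitem{Engelking} R. Engelking, \emph{Theory of dimensions, finite and infinite}, Heldermann, 1995.

\bibitem{Gromov} M. Gromov, \emph{Isoperimetry of waists and concentration of maps}, Geom. Funct. Anal. \textbf{13} (2003), 178--215.

\bibitem{Hertling} P. Hertling, \emph{Topological complexity with continuous operations}, J. Complexity \textbf{12} (1996), 315--338.

\bibitem{HPV} M. D. Hirsch, C. H. Papadimitriou and S. A. Vavasis, \emph{Exponential lower bounds for finding Brouwer fixed points}, J. Complexity \textbf{5} (1989), 379--416.

\bibitem{MN} A. Mas-Colell and J. H. Nachbar, \emph{On the finiteness of the number of critical equilibria, with an application to random selections}, J. Math. Econom. \textbf{20} (1991), 397--409.

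\bibitem{Memarian} Y. Memarian, \emph{On Gromov's waist of the sphere theorem}, arXiv:0911.3972.

\bibitem{NW} E. Novak and H. Wo\'zniakowski, \emph{Topological complexity of zero-finding}, J. Complexity \textbf{12} (1996), 380--400.

\bibitem{Schwarz} A. S. Schwarz, \emph{The genus of a fiber space}, Amer. Math. Soc. Transl. (2) \textbf{55} (1966), 49--140.

\bibitem{Serre} J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem{Smale} S. Smale, \emph{On the topology of algorithms, I}, J. Complexity \textbf{3} (1987), 81--89.

\bibitem{V88} V. A. Vassiliev, \emph{Braid group cohomologies and algorithm complexity}, Funct. Anal. Appl. \textbf{22} (1988), 182--190.

\bibitem{V96} V. A. Vassiliev, \emph{Topological complexity and real roots of polynomials}, Math. Notes \textbf{60} (1996), 503--509.

\bibitem{V15} V. A. Vassiliev, \emph{A few problems on monodromy and discriminants}, Arnold Math. J. \textbf{1} (2015), 201--209; arXiv:1504.01997.

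\bibitem{Yannakakis} M. Yannakakis, \emph{Equilibria, fixed points, and complexity classes}, arXiv:0802.2831.

\end{thebibliography}

\end{document}
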